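\documentclass[prl,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact scaling laws for the conductance of the one-dimensional Anderson model in the region of fluctuation states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak-disorder asymptotics for all cumulants of the Lyapunov exponent in the Anderson chain with bounded site energies. They hold uniformly in the length $L$ and in the energy, from the band edge to the boundary of the spectrum. The cumulants are universal functions of $\kappa=l_{loc}/l_s$ as long as $\ln(1/\kappa)\ll\lambda^{-1/2}$, where $\lambda$ is the disorder strength, and this range cannot be enlarged. At small $\kappa$ these functions are logarithmic rather than power-like. Deeper in the tail a second, explicit scaling law takes over, and it is different for any two distributions of site energies. Finite-size corrections are controlled by $l_{loc}$ alone, so that there is no anomalous regime for $l_{loc}\ll L\ll l_s$.
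\end{abstract}

\maketitle

\paragraph{Introduction.}
The conductance $g$ of a disordered chain of length $L$ does not self-average. Its statistics are usually described through the finite-size Lyapunov exponent (LE), $\tilde\gamma=(1/2L)\ln(1+1/g)$, which tends to $\gamma=1/l_{loc}$ in long chains. Single parameter scaling ties the variance $\sigma^2$ of LE to its mean by the relation $\tau\equiv\sigma^2Ll_{loc}=1$ \cite{ATAF}. This relation fails for the fluctuation states that disorder creates outside the band. There the parameter $\kappa=l_{loc}/l_s$ is small, where $l_s^{-1}=\sin\pi N(E)$ and $N(E)$ is the fraction of states beyond the energy $E$ \cite{DLA}.

Deych, Erementchouk and Lisyansky \cite{DEL} found numerically that $\tau$ and its analogue for the third cumulant are functions of $\kappa$. They fitted the data by
\begin{equation}
\tau=C\kappa^{\alpha}+\tau_{lim}, \label{fit}
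\end{equation}
asked whether $C$ and $\alpha$ define universality classes, and reported a failure of the central limit theorem for $l_{loc}\ll L\ll l_s$. Further simulations \cite{DELYC} supported this picture, but showed that for very large $l_s$ the variance reaches its asymptotic form near $L=l_{loc}$.

Analytical work has mostly concerned continuous models at $L=\infty$. For white noise, the cumulants obey a recursion \cite{ST}, the variance is a single integral \cite{Texier}, and expansions at large negative energy are available \cite{FLRT}. A logarithmic decay of $\tau$ is suggested by the perturbative variance \cite{DG,DEL} combined with Halperin's tail of $N$ \cite{Halperin}. On the lattice, Sadel and Schulz-Baldes \cite{SS} proved the scaling of $\gamma$ and $N$ along curves $E=2+\mathrm{const}\,\lambda^\eta$, but left open the asymptotics of $N$ in the tail. Estimates of the variance at $L=\infty$ are given in Ref.~\cite{DS}. These results do not determine how far scaling with $\kappa$ extends, what replaces it, or which length controls finite chains.

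In this paper we settle these three questions for weak bounded disorder. Let the site energies be $\lambda v_j$, with $\langle v\rangle=0$, $\langle v^2\rangle=1$ and $K(t)=\ln\langle e^{tv}\rangle$. We prove that for $\lambda,\kappa\ll1$ and $L\gg l_{loc}$, Eq.~(\ref{fit}) must be replaced by
\begin{equation}
\tau\simeq\frac{\sqrt\lambda}{4u^{3/2}},\qquad
\sqrt\lambda\,\ln\frac1\kappa=S(u)\equiv2\int_0^\infty\Big[u-\frac{K(t)}t\Big]_+^{1/2}dt . \label{main}
\end{equation}
We obtain the corresponding law for every cumulant, a uniform bound on finite-size corrections, and the finite-size scaling function of the variance.

\paragraph{Model and technical details.}
We consider the equation
\[
(H\psi)_j\equiv\psi_{j+1}+\psi_{j-1}+U_j\psi_j=E\psi_j,\qquad U_j=\lambda v_j .
\]
The $v_j$ are independent, identically distributed and bounded, with cumulants $m_1=0$, $m_2=1$, $m_3,\dots$; no density is required. If $v_+$ is the top of their support, the spectrum ends at $E_b=2+\lambda v_+$. We treat the upper edge; the lower one follows from $v\to-v$.

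The sample $H_L$ is attached to ideal leads whose band center is at $E$. With $\psi_0=-i$ and $\psi_1=1$,
\[
X_L\equiv L\tilde\gamma=\ln|\mathcal D/2|,\qquad
\mathcal D=\psi_{L+1}+i\psi_L=\det(E-H_L+i\Gamma),
\]
where $\Gamma$ projects on the two end sites. Note that $|\mathcal D|^2-2$ is the squared Hilbert--Schmidt norm of the usual transfer matrix. Let $\mathcal C_n(L)$ be the $n$th cumulant of $X_L$, and put
\[
\tau_n(L)=l_{loc}\,\mathcal C_n(L)/L,\qquad \tau_n=\tau_n(\infty),\qquad n\ge2 .
\]
Then $\tau_2=\tau$ and $\tau_3$ are the functions studied in Ref.~\cite{DEL}.

Put $x=(E-2)/\lambda^{4/3}$ and, for $E>2$, $k=\sqrt{E-2}$ and $u=k^2/\lambda$. We use two zones, each with its own inverse length $h$:
\begin{itemize}
\item the \emph{edge zone}, $|x|\le x_0$, with $h=\lambda^{2/3}$;
\item the \emph{tail zone}, $x\ge x_1$ and $E\le E_b$, with $h=k$.
\end{itemize}
Here $x_1$ is a large constant and $x_0\ge x_1$ is arbitrary. In both zones $\beta=h^3/\lambda^2\ge1$. In the tail zone
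\begin{equation}
\beta=x^{3/2},\qquad k\beta=u^2\le v_+^2,\qquad \lambda/k=u/\beta . \label{scales}
\end{equation}
Throughout, $\lambda$ is sufficiently small and $y_0>0$ is any fixed number. The constants $c$, $C$ and those in $O(\cdot)$ depend only on the law of $v$, on $y_0$, on the orders of the moments involved and, in the edge zone, on $x_0$.

The vector $\xi_j=(\psi_{j+1},(\psi_{j+1}-\psi_j)/h)$ is propagated by $M_r=T_r\cdots T_1$, where
\[
T_j=\begin{pmatrix}1&h\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\(E-2)/h-\sqrt{h/\beta}\,v_j&1\end{pmatrix}.
\]
A superscript $0$ will mean $v\equiv0$. Since $\langle\|T_j\xi\|^2\rangle\le(1+Ch)\|\xi\|^2$ and $\det T_j=1$,
\begin{equation}
\langle\|M_r\|^2\rangle=\langle\|M_r^{-1}\|^2\rangle\le2e^{Chr}. \label{mom}
\end{equation}
In particular $\gamma\le Ch$. Telescoping the product gives
\begin{equation}
M_r\xi=M_r^0\xi-\sqrt{h/\beta}\sum_{j=1}^r v_j\psi_j\,M^0_{r-j}b,\qquad b=(h,1), \label{duh}
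\end{equation}
where $\psi_j$ is the first component of $M_{j-1}\xi$. The terms of the sum are uncorrelated.

Let $\mathcal Z$ be the set of complex unit vectors, modulo phase, for which the conserved current $\mathrm{Im}\,\psi_{j+1}\bar\psi_j$ is nonnegative. On $\mathcal Z$ the seminorm $|\xi|_*=|\psi_{j+1}+i\psi_j|$ obeys $\max(|\xi^1|,ch)\le|\xi|_*\le C$. For the normalized initial vector $\xi\in\mathcal Z$, the quantity $Y_L=\ln|M_L\xi|_*$ differs from $X_L$ by a constant.

In the edge zone, the standard diffusion approximation \cite{SV} applies. As $\lambda\to0$ and $x$ converges, the process $y\mapsto M_{\lfloor y/h\rfloor}$ converges in law to the fundamental matrix $M^w(y)$ of $\psi''=(x-\dot B)\psi$, where $\dot B$ is unit white noise. The integrated density of states $N_w$ and the LE $\gamma_w$ of this model are known \cite{Halperin,LGP}:
\begin{equation}
\frac1{N_w}=\sqrt{2\pi}\int_0^\infty t^{-1/2}e^{2xt-t^3/6}dt,\qquad
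\frac1{\kappa_w}\equiv\frac{\gamma_w}{\pi N_w}=\frac1{\sqrt{2\pi}}\int_0^\infty t^{1/2}e^{2xt-t^3/6}dt . \label{wn}
\end{equation}
Thus $\gamma_w>0$, and $\kappa_w(x)$ decreases strictly from $\infty$ to $0$.

Our results rest on four lemmas. The first two control resonant realizations at all lengths. The last two compute the cumulants and $\kappa$ in the tail.

\medskip
\emph{Lemma 1. There is $t_0>0$ such that, for real unit vectors $f,\xi$ and $h^{1/3}\le t=hr\le t_0$,}
\begin{equation}
\mathbb P\big(|f\cdot M_r\xi|\le ct^4/\beta\big)\le Ct. \label{anti}
\end{equation}
\emph{For $\xi\in\mathcal Z$ and $hL\ge y_0$,}
\begin{equation}
\langle|M_L\xi|_*^{-1/10}\rangle\le C\beta e^{ChL},\qquad
\langle|Y_L|^p\rangle^{1/p}\le C(hL+\ln2\beta). \label{neg}
\end{equation}

\emph{Proof.} The sequences $\psi_j^0$ and $\chi_j=f\cdot M^0_{r-j}b$ solve the free equation. Let $\mu_\psi,\mu_\chi\ge ct$ be their largest moduli on $[1,r]$. Each sequence is linear in $j$ up to $O(t^2)$ times its maximum. Hence $\sum_j(\chi_j\psi^0_j)^2\ge cr\mu_\chi^2\mu_\psi^2$. Put $\varsigma=\mu_\chi\mu_\psi\sqrt{t/\beta}$.

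Replace $\psi_j$ by $\psi_j^0$ in Eq.~(\ref{duh}). Then $f\cdot M_r\xi$ becomes a constant plus a sum of independent terms, each of size $O(\varsigma/\sqrt r)$, with total variance at least $c\varsigma^2$. By the Berry--Esseen theorem, it lies in $[-2\varsigma t,2\varsigma t]$ with probability at most $C(t+r^{-1/2})\le Ct$.

Equation~(\ref{duh}) also gives $\langle(\psi_j-\psi_j^0)^2\rangle\le Ct^3\max_i\langle\psi_i^2\rangle$, which is $O(t^3\mu_\psi^2)$ for small $t_0$. The error of the replacement therefore has mean square $O(\varsigma^2t^3)$, and it exceeds $\varsigma t$ with probability $O(t)$. Since $\varsigma t\ge ct^4/\beta$, Eq.~(\ref{anti}) follows.

For a complex vector we apply Eq.~(\ref{anti}) to the larger of its real and imaginary parts. Let $\delta$ be small. If $\delta\ge h^2$, use Eq.~(\ref{anti}) on the last $r=\lceil\delta^{1/8}/h\rceil$ sites, with $f=(1,0)$. With Eq.~(\ref{mom}) this gives
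\[
\mathbb P(\beta|M_L\xi|_*\le\delta)\le C\delta^{1/8}+\mathbb P(\|M_{L-r}\xi\|\le C\delta^{1/2})\le Ce^{ChL}\delta^{1/8}.
\]
If $\delta<h^2$, the same bound follows from $|M_L\xi|_*\ge ch\|M_L\xi\|$. Integration over $\delta$ gives the first bound in Eq.~(\ref{neg}). Together with Eq.~(\ref{mom}) it implies the second. $\square$

\medskip
The next lemma is a quantitative version of Le Page's transfer operator method \cite{BL}. Its point is that the constants grow only as powers of $\ln\beta$, although $l_s/l_{loc}$ grows exponentially with $\beta$.

\emph{Lemma 2. There are $\ell\asymp h^{-1}\ln2\beta$ and $\epsilon\asymp(\ln2\beta)^{-2}$ with the following property. If $L=m\ell+r$, where $m\ge0$ and $\ell\le r<2\ell$, the $n$th cumulant of $Y_L$ equals}
\begin{equation}
c_nL+d_n(r)+O(\epsilon^{-3n-1}e^{-\epsilon m/4}),\qquad |c_n|\ell+|d_n(r)|\le C\epsilon^{-3n}. \label{lin}
\end{equation}
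\emph{In particular $c_1=\gamma$ and $\tau_n=c_n/c_1$.}

\emph{Proof.} We first choose $\ell$ so that $\langle\ln\|M_\ell\xi\|\rangle\ge1$ for all $\xi\in\mathcal Z$. Fix $t=hr_0$ of order one with $Ct\le1/4$ in Eq.~(\ref{anti}), and write $M_\ell=M'M_{r_0}$. Let $f$ be the direction most expanded by $M'$, which is independent of $M_{r_0}$. Given $M'$, we have $\|M_\ell\xi\|\ge c\|M'\|/\beta$ with probability at least $3/4$. We always have $\|M_\ell\xi\|\ge(\|M'\|\|M_{r_0}\|)^{-1}$. Therefore
\[
\langle\ln\|M_\ell\xi\|\rangle\ge\tfrac12\langle\ln\|M'\|\rangle-C\ln2\beta .
\]

In the tail zone $e^{\gamma_0r}\le\|M^0_r\|\le Ce^{\gamma_0r}$, where $\gamma_0=\mathrm{arccosh}(E/2)=k+O(k^3)$. Equation~(\ref{duh}) and Gronwall's inequality give $\langle\|M_r-M_r^0\|^2\rangle\le C(hr/\beta)e^{2\gamma_0r}$ for $hr\le\beta$. By Chebyshev's inequality, $\langle\ln\|M_r\|\rangle\ge hr/3-1$ for $hr\le c\beta$. In the edge zone, Fatou's lemma and subadditivity give $\liminf\langle\ln\|M_{\lfloor y/h\rfloor}\|\rangle\ge\gamma_wy$ for each fixed $y$. In both zones we may thus take $h\ell\approx C_1\ln2\beta$ with $C_1$ large, and then choose $x_1$ large.

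Put $Z=\ln\|M_\ell\xi\|$. Equation~(\ref{mom}) gives $\langle e^{2|Z|/h\ell}\rangle\le C$. For $\epsilon=c/(h\ell)^2$, Taylor's formula then yields
\begin{equation}
\langle\|M_\ell\xi\|^{-2\epsilon}\rangle\le1-2\epsilon+C(\epsilon h\ell)^2\le1-\epsilon. \label{contr}
\end{equation}
The metric $d(\xi,\xi')=|\det(\xi,\xi')|$ on $\mathcal Z$ is multiplied by $(\|M\xi\|\|M\xi'\|)^{-1}$ under the action of $M$. On $\epsilon$-H\"older functions define
\[
P_qF(\xi)=\big\langle\|M_\ell\xi\|^qF(M_\ell\xi/\|M_\ell\xi\|)\big\rangle,\qquad F_q(\xi)=\langle|M_r\xi|_*^q\rangle ,
\]
so that $\langle e^{qY_L}\rangle=P_q^mF_q(\xi)$.

By Eq.~(\ref{contr}) and the Cauchy--Schwarz inequality, $P_0$ contracts the H\"older seminorm by the factor $1-\epsilon$. Hence $\|P_0^m-\Pi_0\|\le C(1-\epsilon)^m$, where $\Pi_0$ projects on constants. The resolvent of $P_0$ is then $O(1/\epsilon)$ on the circles $|\zeta-1|=\epsilon/4$ and $|\zeta|=1-\epsilon/2$.

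For $a,a'>0$ and complex $|q|\le\epsilon$ we have
\[
|a^q-a'^q|\le\Big(\frac{|a-a'|}{\min(a,a')}\Big)^{\epsilon}\max(a,a',1/a,1/a')^\epsilon .
\]
By Eqs.~(\ref{mom}), (\ref{neg}) and Jensen's inequality, the moments of order $3\epsilon$ of $\|M_\ell\|$, $\|M_r\|$ and $1/|M_r\xi|_*$ are bounded by $C$. So $P_q$ and $F_q$ are analytic for $|q|<\epsilon$, with norms at most $C$. This implies $\|P_q-P_0\|\le C|q|/\epsilon$.

The resolvent bounds therefore persist for $|q|\le c\epsilon^2$. There is a simple eigenvalue $e^{\Lambda(q)}$ within $\epsilon/4$ of $1$, with projector $\Pi_q=O(1)$, and contour integration gives
\[
e^{-m\Lambda(q)}\langle e^{qY_L}\rangle=\Pi_qF_q(\xi)+O(\epsilon^{-1}e^{-\epsilon m/4}).
\]
The left side and $\Pi_qF_q(\xi)$ are both $O(1/\epsilon)$, and both equal $1$ at $q=0$. They thus stay within $1/2$ of $1$ for $|q|\le c\epsilon^3$. Taking logarithms and applying Cauchy's estimates gives Eq.~(\ref{lin}) with $c_n=\Lambda^{(n)}(0)/\ell$. $\square$

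\medskip
Put $K_u(t)=K(ut)/u^2$ and $K_0(t)=t^2/2$, and define
\begin{align}
a_n(u)&=2^{-n}\frac{d^{n-2}}{dt^{n-2}}\left.\frac{K_u''(-t)}{[1-K_u'(-t)]^{n/2}}\right|_{t=0}, \label{an}\\
\Phi(y)&=\frac1y\int_0^y\Big[\frac{2\sinh t\,\sinh(y-t)}{\sinh y}\Big]^2dt=1+\frac3{2\sinh^2y}-\frac{3\coth y}{2y}. \label{Phi}
\end{align}
The $a_n$ are polynomials in $u$:
\[
a_2=\frac14,\quad a_3=-\frac{3+2m_3u}{16},\quad a_4=\frac{6+6m_3u+m_4u^2}{16},\quad
a_n(0)=\frac{(-1)^n\Gamma(3n/2-2)}{2^n\Gamma(n/2)} .
\]

\emph{Lemma 3. In the tail zone $\gamma=k[1+O(1/\beta)]$. For $n\ge2$ and $kL\ge y_0$,}
\begin{gather}
\mathcal C_n(L)=c_nL+O(\beta^{1-n}),\qquad c_n=k\beta^{1-n}[a_n(u)+O(1/\beta)], \label{tail}\\
\mathcal C_2(L)=(kL/4\beta)\,[\Phi(kL)+O(1/\beta)]. \label{var}
\end{gather}

\emph{Proof.} Assume first that $kL\le\beta^{n+2}$. Solving the free equation gives $Y_L^0=\gamma_0L+O(1)$. It also gives, for $G=(E-H_L^0+i\Gamma)^{-1}$ and $j\le l$,
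\begin{equation}
G_{jl}=\frac{e^{-\gamma_0(l-j)}}{2\sinh\gamma_0}\,
\frac{(1-\omega e^{-2\gamma_0j})(1-\omega e^{-2\gamma_0(L+1-l)})}{1-\omega^2e^{-2\gamma_0(L+1)}}, \label{G}
\end{equation}
where $\omega=(1+ie^{\gamma_0})/(1+ie^{-\gamma_0})=1+O(k)$. Thus $|G_{jl}|\le Ce^{-\gamma_0|j-l|}/k$. The same bound holds for $D^{-1}$, where $D=E-H_L^0>0$; this is the case $\omega=1$. With $\hat U=\mathrm{diag}(U_j)$, the formal Born series is
\begin{equation}
Y_L-Y_L^0=-\mathrm{Re}\sum_{p\ge1}p^{-1}\,\mathrm{Tr}(G\hat U)^p. \label{born}
\end{equation}

\emph{Power counting.} Regard $\mathrm{Tr}(G\hat U)^p$ as a loop with $p$ slots. By the Leonov--Shiryaev formula \cite{LS}, the joint cumulant of $n$ loops is a sum over those partitions of their slots into groups that connect all the loops. A group of size $b\ge2$ sits on one freely summed site and carries the factor $\lambda^bm_b$. Consider a diagram with $P$ slots and $V$ groups, and sum over sites along a spanning tree. By Eq.~(\ref{scales}), it is bounded by
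\begin{equation}
CL(\lambda/k)^Pk^{1-V}=CkL\,u^{P-2V}\beta^{V-P}. \label{count}
\end{equation}
Here $P\ge2V$. The graph joining loops to groups is connected and has $P$ edges. So $P-V\ge n-1$, with equality exactly for trees.

\emph{Truncation.} Put $A=D^{-1/2}\hat UD^{-1/2}$. We have $G=D^{-1/2}RD^{-1/2}$ with $\|R\|\le1$, and hence $|\mathrm{Tr}(G\hat U)^p|\le\mathrm{Tr}|A|^p$. On the event $\|A\|\le1/2$ the series (\ref{born}) converges, and its terms of order at least $2p$ total at most $2\,\mathrm{Tr}A^{2p}$.

Equation~(\ref{count}), applied with $D^{-1}$ in place of $G$, bounds every moment norm of $\mathrm{Tr}A^{2p}$ by $CkL\beta^{-p}$. Consequently $\mathbb P(\|A\|>1/2)\le CkL\beta^{-p}$. The moment norms of $Y_L-Y_L^0$ and of the truncated series are $O(kL+\ln\beta)$, by Eqs.~(\ref{neg}) and (\ref{count}). By the Cauchy--Schwarz inequality, the truncation error has $n$th moment norm at most
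\[
CkL\beta^{-p}+C(kL+\ln\beta)(kL\beta^{-p})^{1/2n}.
\]
For $p$ large, depending only on $n$, truncation thus changes the $n$th cumulant by $O(\beta^{-n})$. Finitely many diagrams remain.

In each of them replace $G$ by $G^\infty_{jl}=e^{-\gamma_0|j-l|}/(2\sinh\gamma_0)$, and extend all sums but one to $\mathbb Z$. By Eq.~(\ref{G}), each error term pins one site exponentially to an end of the chain. This removes the factor $kL$ from Eq.~(\ref{count}). The $n$th cumulant of $Y_L$ is therefore
\begin{equation}
\tilde c_nL+O(\beta^{1-n}),\qquad \tilde c_n=t_n+O(k\beta^{-n}). \label{tilde}
\end{equation}
Here $\tilde c_n$ does not depend on $L$, $t_1=\gamma_0$, and $t_n$ for $n\ge2$ is the sum of tree diagrams per site.

\emph{Trees.} Sum a tree starting from its leaves. By translation invariance, a loop with $p$ slots contributes $-[(G^\infty)^p]_{00}/p$. This is the coefficient of $w^p$ in $f(w)=\mathrm{arccosh}[(E-w)/2]$.

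Root the tree at a loop, and let $w(q)$ be the exponential generating function, in the number of loops, of the branch attached to one slot. A branch is a group of size $b$ together with $b-1$ further loops, each entered through one of its slots. Hence
\[
\sum_{n\ge1}t_n\frac{q^{n-1}}{(n-1)!}=f(w),\qquad
w=\sum_{b\ge2}\lambda^bm_b\frac{[qf'(w)]^{b-1}}{(b-1)!}=\lambda K'\big(\lambda qf'(w)\big).
\]
Near $w=0$, $f(w)/k$ equals $z=\sqrt{1-w/k^2}$ up to $O(k^2)$, as an analytic function of $w/k^2$. Up to this error the equations read
\[
z^2=1-K_u'(-t),\qquad q/\beta=2tz .
\]
Lagrange inversion gives $t_n=k\beta^{1-n}[a_n(u)+O(k^2)]$.

For $n=2$ there is one tree, equal to $\lambda^2\sum_j(\mathrm{Re}\,G_{jj})^2$ at finite $L$. Inserting Eq.~(\ref{G}) and using $k=O(1/\beta)$ gives Eq.~(\ref{var}) in the present range of $L$.

\emph{Long chains.} Comparison of Eqs.~(\ref{lin}) and (\ref{tilde}) at $kL\approx\beta^{n+2}$ gives $c_n-\tilde c_n=O(k\beta^{-n-1})$. This proves the formulas for $\gamma$ and $c_n$. It also proves the first part of Eq.~(\ref{tail}) for $kL\le2\beta$.

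For larger $L$, choose $L'\equiv L\pmod\ell$ with $\beta\le kL'\le2\beta$. By Eq.~(\ref{lin}), the values of $\mathcal C_n(L)-c_nL$ at $L$ and $L'$ differ by less than any power of $1/\beta$. So Eq.~(\ref{tail}) holds for all $L$. It implies Eq.~(\ref{var}) for $kL\ge\beta$, because $\Phi(y)=1+O(1/y)$. $\square$

\medskip
The exponent in the last lemma is the one suggested by the optimal fluctuation method \cite{LGP,FL}. We need it uniformly, however slowly $\beta$ grows. Put
\[
s(u)=u^{-3/2}S(u)=2\int_0^\infty[1-K_u(t)/t]_+^{1/2}dt,\qquad s(0)=8/3 .
\]

\emph{Lemma 4. As $\beta\to\infty$, $\ln(1/\kappa)=\beta[s(u)+o(1)]$, uniformly for $u\le u_1<v_+$.}

\emph{Proof.} By Lemma 3 it suffices to prove the statement for $\ln(k/N)$. We may assume that $u$ converges. For $|z|<1$, let $\theta(z)$ be the positive root of $K_u(\theta)=(1-z^2)\theta$. Computing the area under its graph in two ways gives $\int_{-1}^1\theta\,dz=s(u)$.

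\emph{Upper bound on $N$.} Let $J$ be the first $j$ for which $H_j$ has an eigenvalue $\ge E$. Delete site $J$, restart the chain, and repeat. The remaining blocks have no eigenvalue $\ge E$. Interlacing and the law of large numbers give $N\le1/\langle J\rangle$.

For the solution with $\psi_0=0$ write $\psi_{j+1}/\psi_j=1+kz_j$. Then $J$ is the first time at which $1+kz_j\le0$, and
\[
z_j=k+\frac{z_{j-1}}{1+kz_{j-1}}-\frac{U_j}k .
\]
This map is increasing in $z_{j-1}$. Fix a small $\delta$. Start the recursion at $z=1$, reset $z$ to $1$ whenever it exceeds $1$, and stop when $z\le-1+\delta$. By monotonicity the stopping time $\bar J$ is at most $J$.

Choose a smooth $\theta_\delta$, with $0\le\theta_\delta\le\theta$, that equals $(1-\delta)\theta$ for $z\le1-2\delta$ and vanishes for $z\ge1-\delta$. Put $W(z)=\int_z^\infty\theta_\delta$. Resetting does not change $W$. One step is $z'-z=k(1-z^2)-U_j/k+O(k^2)$, and $\beta(z'-z)^2=O(k)$. Taylor's formula and Eq.~(\ref{scales}) give
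\[
\big\langle e^{\beta[W(z')-W(z)]}\big\rangle\le\exp\big\{k\beta\,[K_u(\theta_\delta)-(1-z^2)\theta_\delta]+C_\delta k\big\}.
\]
By strict convexity the square bracket is nonpositive, and it is at most $-c_\delta$ on $[-1+\delta,1-2\delta]$. For large $\beta$, the mean increment of $e^{\beta W}$ is therefore nonpositive on that interval. For $z>1-2\delta$ it is at most $C_\delta ke^{C\delta\beta}$. Optional stopping gives
\[
e^{\beta[s(u)-C\delta]}\le1+C_\delta ke^{C\delta\beta}\langle\bar J\rangle .
\]
Letting $\beta\to\infty$ and then $\delta\to0$ proves the upper bound.

\emph{Lower bound on $N$.} Let $\phi$ be the even decaying solution of $\phi'^2=\phi^2-K_u(\phi^2)$ with $\phi(0)^2=\theta(0)$. It obeys $\phi''=\phi-\phi K_u'(\phi^2)$. Hence the strictly concave function
\[
I_\phi(t)=t\int(\phi'^2+\phi^2)-\int K_u(t\phi^2)
\]
has its maximum at $t=1$, and this maximum equals $2\int\phi'^2=s(u)$. For the compactly supported function $\varphi=(\phi-\delta)_+$, the maximum of $I_\varphi$ is attained near $t=1$ and tends to $s(u)$ as $\delta\to0$.

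Use $\varphi(kj)$ as a trial function in a box of $C_\delta/k$ sites. The box has an eigenvalue above $E$ if
\[
\Xi\equiv k^{-1}\sum_jU_j\varphi(kj)^2>\int(\varphi'^2+\varphi^2)+o(1).
\]
Moreover $\beta^{-1}\ln\langle e^{\beta t\Xi}\rangle=k\sum_jK_u(t\varphi(kj)^2)\to\int K_u(t\varphi^2)$, and this limit is smooth in $t$. By the G\"artner--Ellis theorem \cite{DZ}, the event has probability at least $\exp\{-\beta[\max I_\varphi+o(1)]\}$. Filling the chain with separated boxes and using interlacing, we find that $N$ is at least $c_\delta k$ times this probability. $\square$

\paragraph{Results.}
We begin with infinitely long chains and the universal curve.

\medskip
\emph{Theorem 1. For each $n\ge2$ there is a continuous function $\mathcal T_n(\kappa)$, independent of the law of $v$, such that $\tau_n-\mathcal T_n(\kappa)\to0$ as $\lambda\to0$, uniformly in the edge zone. As $\kappa\to0$,}
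\begin{equation}
\mathcal T_n(\kappa)\sim a_n(0)\Big[\frac38\ln\frac1\kappa\Big]^{1-n};\qquad
\mathcal T_2\sim\frac2{3\ln(1/\kappa)},\qquad \mathcal T_3\sim-\frac4{3\ln^2(1/\kappa)} . \label{log}
\end{equation}

\emph{Proof.} Let $\lambda\to0$ along a sequence for which $x$ converges, and let $hL\to y$. Then $Y_L$ converges in law to $\ln|M^w_{12}(y)|$, and by Eq.~(\ref{neg}) all its cumulants converge. By Lemma 2 they differ from $c_nL$ by $O(1)$, uniformly in $y$. Letting $y\to\infty$, we see that $c_n/h$ converges to the growth rate $c_n^w(x)$ of the $n$th cumulant for white noise, with $c_1^w=\gamma_w$. Since the sequence was arbitrary, the convergence is locally uniform and the limit is continuous.

To treat $N$, let $\vartheta_L$ be the continuously lifted polar angle of $M_L(0,1)$, which gains $\pi$ at each node. Angles started from different directions stay within $\pi$ of each other. The oscillation theorem then gives $|\langle\vartheta_L\rangle-\pi NL|\le\pi$, and likewise for white noise. The increments of $\vartheta$ have conditional mean and mean square $O(h)$. So at fixed $y$ its second moment is bounded and its mean converges. Thus $N/h\to N_w$ and $\kappa\to\kappa_w(x)$.

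We define $\mathcal T_n(\kappa_w(x))=c_n^w(x)/\gamma_w(x)$. Letting $\lambda\to0$ in Eq.~(\ref{tail}) at fixed $x$ gives $\mathcal T_n=x^{3(1-n)/2}[a_n(0)+O(x^{-3/2})]$. Laplace's method in Eq.~(\ref{wn}) gives $\ln(1/\kappa_w)\sim8x^{3/2}/3$, and Eq.~(\ref{log}) follows. $\square$

\medskip
The $\mathcal T_n$ are thus the white-noise functions of Ref.~\cite{ST}. Our main result describes the rest of the tail and shows where they cease to apply.

The function $S$ maps $[0,v_+)$ increasingly onto $[0,\infty)$. Indeed, $K(t)/t$ increases to $v_+$, and $v_+-K(t)/t\ge c/t$ for $t\ge1$, so that $S(v_+)=\infty$.

\medskip
\emph{Theorem 2. Let $\lambda\to0$ and $\kappa\to0$ in any manner, with $x\ge-x_0$ and $E\le E_b$. Put $u_*=S^{-1}(\sqrt\lambda\ln(1/\kappa))$. Then, for every $n\ge2$,}
\begin{equation}
\tau_n=\big(\sqrt\lambda\,u_*^{-3/2}\big)^{n-1}\,[a_n(u_*)+o(1)]. \label{second}
\end{equation}
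\emph{Moreover:}

(i) \emph{If $\sqrt\lambda\ln(1/\kappa)\to0$, then $\tau_n/\mathcal T_n(\kappa)\to1$ for all $n$.}

(ii) \emph{If $\sqrt\lambda\ln(1/\kappa)\to S(u)$ with $0<u<v_+$, then $\tau/\mathcal T_2(\kappa)\to3s(u)/8$. This limit is not identically $1$ on any interval $(0,u_1)$. For the box distribution it exceeds $1$ for every $u>0$.}

(iii) \emph{The limiting curve of $\tau/\sqrt\lambda$ versus $\sqrt\lambda\ln(1/\kappa)$ determines the law of $v$.}

\emph{Proof.} In any edge zone $\kappa$ is bounded below, so $\kappa\to0$ forces $\beta\to\infty$. Lemma 3 then gives Eq.~(\ref{second}) with $u$ in place of $u_*$, because $\beta=u^{3/2}/\sqrt\lambda$. It remains to show that $u_*/u\to1$, and we may assume that $u$ converges.

If its limit is below $v_+$, Lemma 4 gives $S(u_*)/S(u)\to1$. Since $S$ is continuous and strictly increasing, and $S(u)\sim8u^{3/2}/3$ at zero, the claim follows. If $u\to v_+$, monotonicity of $N(E)$ and Lemma 4 give $\liminf S(u_*)\ge S(u_1)$ for every $u_1<v_+$. Hence $u_*\to v_+$.

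Division by Eq.~(\ref{log}) gives (i) and the limit in (ii). Let $\Theta(p)$ be the inverse function of $K(t)/t$. Then $S(u)=2\int_0^u\sqrt{u-p}\,d\Theta(p)$. By Abel inversion, $S$ on $(0,u_1)$ determines $K$ on an interval. By analyticity it then determines the law of $v$, which proves (iii).

In particular, $s=8/3$ on $(0,u_1)$ would force $K=t^2/2$, which is impossible for bounded $v$. For the box distribution $K(t)=\ln[\sinh(\sqrt3t)/(\sqrt3t)]<t^2/2$, so $s>8/3$. $\square$

\medskip
Theorem 2 answers the question of universality classes raised in Ref.~\cite{DEL}. For $\ln(1/\kappa)\ll\lambda^{-1/2}$, all bounded distributions belong to one class. For $\ln(1/\kappa)\sim\lambda^{-1/2}$, each distribution forms a class of its own.

At $\kappa=0$, Eq.~(\ref{second}) gives $\tau_{lim}\simeq\sqrt\lambda/(4v_+^{3/2})$. For a box of half-width $U$ this is $\sqrt U/12$, in agreement with the perturbative value of Ref.~\cite{DEL}. However, for $1\ll\ln(1/\kappa)\ll\lambda^{-1/2}$ we have $\tau\gg\tau_{lim}$, and $\tau$ decays logarithmically. No fixed $\alpha>0$ in Eq.~(\ref{fit}) can therefore be asymptotically correct.

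We now turn to finite chains.

\medskip
\emph{Theorem 3. In both zones, for all $n\ge2$ and all $L\ge y_0l_{loc}$,}
\begin{equation}
|\tau_n(L)-\tau_n|\le C\beta^{1-n}\,l_{loc}/L . \label{fs}
\end{equation}
\emph{In the tail zone,}
\begin{equation}
\tau(L)/\tau=1+O(l_{loc}/L),\qquad \tau(L)/\tau=\Phi(L/l_{loc})+O(1/\beta). \label{fs2}
\end{equation}
\emph{In that zone the standardized LE tends to the normal law whenever $\beta L/l_{loc}\to\infty$.}

\emph{Proof.} Since $\gamma\le Ch$, the product $hL$ is bounded below. Equation~(\ref{fs}) is equivalent to $|\mathcal C_n(L)-c_nL|\le C\beta^{1-n}$. In the tail zone this is Eq.~(\ref{tail}). In the edge zone it follows from Lemma 2 for $L\ge\ell$, and from Eq.~(\ref{neg}) for $L<\ell$.

Equation~(\ref{fs2}) follows from Lemma 3, because $\tau=[1+O(1/\beta)]/4\beta$ and $y\Phi'(y)$ is bounded. Finally, when $\beta kL$ is large, Lemma 3 gives $\mathcal C_n/\mathcal C_2^{n/2}=O((\beta kL)^{1-n/2})$. The method of moments completes the proof. $\square$

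\medskip
The constants in Theorem 3 do not depend on $l_s$. The interval $l_{loc}\ll L\ll l_s$ exists only for $\kappa\ll1$, and throughout it $\sigma^2=\tau/(Ll_{loc})$ up to a relative error $O(l_{loc}/L)$. The anomalous regime proposed in Refs.~\cite{DEL,DELYC} is thus absent at weak disorder.

The variance of LE does grow with $L$ in short chains. For large $\beta$ it is proportional to $\Phi(y)/y$ with $y=L/l_{loc}$, which behaves as $2y/15$ for small $y$ and as $1/y$ for large $y$. This may explain the growth displayed in Ref.~\cite{DELYC} at $\kappa=0.2$, where $l_s$ is only $5l_{loc}$.

The third cumulant is described by the case $n=3$ of Eqs.~(\ref{second}) and (\ref{fs}). For $\kappa\to0$ and $L\gg l_{loc}$,
\[
\tau_3(L)=-[3+2m_3u_*+o(1)]\,\tau^2 .
\]
For every symmetric distribution, the parameter-free relation $\tau_3\simeq-3\tau^2$ therefore holds all the way to $E_b$. It survives even where $\tau(\kappa)$ itself is no longer universal.

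\paragraph{Conclusion.}
We have determined all cumulants of the logarithm of the conductance in the region of fluctuation states of a weakly disordered chain. Scaling with the single variable $\kappa$ is asymptotically exact for $\ln(1/\kappa)\ll\lambda^{-1/2}$. Beyond this range the cumulants follow Eq.~(\ref{second}), which continues the logarithmic law to the boundary of the spectrum. The length $l_s$ fixes the values of the cumulants, while the approach to these values is governed by $l_{loc}$. The proofs require small $\lambda$ and bounded independent site energies. They do not cover heavy-tailed disorder, such as that of the Lloyd model, or the random superlattices of Ref.~\cite{DELYC}.

\end{document}
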